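\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\title[The Khavinson--Shapiro problem]{The Khavinson--Shapiro problem for polyharmonic polynomials and linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
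On an ellipsoid, the Dirichlet problem for a power $\Delta^m$ of the Laplace operator has a polynomial solution for every polynomial datum. For $m=1$, Khavinson and Shapiro conjectured that no other bounded domain has this property. We prove the corresponding statement for every $m\geq 2$, in every dimension, with no assumption on the boundary or on the degrees of the solutions. A single datum suffices: in particular, a uniformly loaded clamped plate has a polynomial deflection only if it is an ellipse. We deduce that, in every dimension, ellipsoids are the only bodies on which the Lam\'e system is polynomially solvable for uncountably many Poisson ratios. In the plane we obtain the same conclusion for each fixed Poisson ratio and for the Stokes system.
\end{abstract}

\maketitle

\section{Introduction}
A function on an open subset of $\R^n$ is \emph{polyharmonic of order $m$} if it lies in the kernel of
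\[
\Delta^m=\Bigl(\frac{\partial^2}{\partial x_1^2}+\cdots+\frac{\partial^2}{\partial x_n^2}\Bigr)^m.
\]
The operator $\Delta^2$ governs the bending of thin plates, plane elasticity and slow viscous flow in two dimensions. Accounts of the theory can be found in \cite{GGS10,Mus53,TW59}.

\subsection{Polynomial solutions and ellipsoids}
Throughout the paper $n\geq 2$, polynomials have real coefficients unless we say otherwise, and $\Omega\subset\R^n$ is a non-empty bounded open set. An \emph{ellipsoid} is a set $\{Q(x-a)<1\}$, where $Q$ is a positive definite quadratic form. Given a polynomial $f$, we ask for a polynomial $h$ such that
\begin{equation}\label{eq:dirichlet}
\Delta^m h=0,\qquad \partial^\beta h=\partial^\beta f\ \text{ on $\partial\Omega$ for all $|\beta|\leq m-1$}.
\end{equation}
On an ellipsoid such a polynomial always exists. The closed formulas for a clamped elliptic plate under a uniform or linearly varying load are classical instances of this fact (see \cite{TW59}).

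For $m=1$, D.~Khavinson and H.~S.~Shapiro conjectured in \cite{KS92} that polynomial solvability characterises ellipsoids. The conjecture is closely tied to the surjectivity of the \emph{Fischer operator} $g\mapsto\Delta(\psi g)$, where $\psi$ is an equation of the boundary (see \cite{CS01,Ren16}). H.~Render \cite{Ren08} proved it when the leading form of $\psi$ has a non-constant non-negative factor. In the same paper he extended to polyharmonic polynomials a theorem of M.~Brelot and G.~Choquet \cite{BC55} on such factors. E.~Lundberg and H.~Render \cite{LR11} studied harmonic and polyharmonic decompositions under an a priori bound on the degree of the solution. The planar conjecture was recently proved by F.~Shao and W.~Zhan \cite{SZ26}; see also \cite{Ell26}. The polyharmonic side of the problem was considered by A.~Legg \cite{Leg17}, who showed that the polyharmonic Bergman projections of an ellipsoid preserve polynomials. To our knowledge, no converse without additional hypotheses has been obtained for $n\geq 3$, for any value of $m$.

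\subsection{Characterisations of ellipsoids}
Our main result settles the problem for all orders $m\geq2$.

\begin{teo}\label{teo:main}
Let $n,m\geq 2$. The following are equivalent:
\begin{enumerate}
\item $\Omega$ is an ellipsoid;
\item problem \eqref{eq:dirichlet} has a polynomial solution for every polynomial $f$;
\item problem \eqref{eq:dirichlet} has a polynomial solution for one polynomial $f$ such that $\Delta^mf\neq0$ and $\deg\Delta^mf<m$.
\end{enumerate}
\end{teo}

We assume neither that $\Omega$ is connected nor that its boundary is regular. The bound in (3) is sharp (see Example~\ref{exam:sharp}). For $m=2$ the theorem says that each of the two classical formulas for the elliptic plate already characterises the ellipse.

The difficulty in problems of this kind is that the degree of the solution could be much larger than that of the datum, so that counting parameters proves nothing. We observe that, for $m\geq2$, the boundary conditions themselves supply a non-negative factor large enough for the theorem of Brelot--Choquet and Render to apply. This rules out any increase of degree and also gives the algebraic form of the result.

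\begin{teo}\label{teo:fischer}
Let $m\geq2$, let $\psi$ be a non-zero polynomial, and consider the operator $F_\psi(g)=\Delta^m(\psi^mg)$ on $\R[x_1,\dots,x_n]$. If $\deg\psi\geq3$, then $F_\psi$ is injective and its cokernel has infinite dimension. If $m$ is even, then $F_\psi$ is surjective if and only if $\deg\psi\leq2$.
\end{teo}

We then turn to systems of second order. The displacement $u$ of an isotropic elastic body, fixed along its boundary and subject to a body force, solves the \emph{Lam\'e system}
\begin{equation}\label{eq:lame}
L_\alpha u:=\Delta u+\alpha\nabla\dv u=F,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
Here $\alpha=(\lambda+\mu)/\mu$ in terms of the Lam\'e constants, so choosing $\alpha$ amounts to choosing the Poisson ratio. We allow any $\alpha>-1$; physical materials have $\alpha>0$. The boundary condition now gives only a simple factor. Nevertheless, the clamped plate problem appears as the residue of the solution at $\alpha=-1$, and this leads to the next theorem.

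\begin{teo}\label{teo:lame}
Let $n\geq2$. If $\Omega$ is an ellipsoid, then \eqref{eq:lame} has a polynomial solution for every $\alpha>-1$ and every polynomial field $F$. Otherwise, there is a field $F$ of degree at most $1$ for which \eqref{eq:lame} has a polynomial solution for at most countably many $\alpha>-1$.
\end{teo}

In the plane there are no exceptional materials.

\begin{teo}\label{teo:plane}
Let $n=2$ and fix $\alpha>0$. The following are equivalent:
\begin{enumerate}
\item $\Omega$ is an ellipse;
\item problem \eqref{eq:lame} has a polynomial solution for every polynomial field $F$;
\item for every divergence-free polynomial field $f$, the Stokes problem
\[
\Delta u=\nabla p,\qquad \dv u=0,\qquad u=f\ \text{ on }\partial\Omega
\]
has a polynomial solution $(u,p)$.
\end{enumerate}
\end{teo}

We do not prove the original conjecture for $n\geq3$, which is the case $m=1$ of \eqref{eq:dirichlet} and the case $\alpha=0$ of \eqref{eq:lame}. For it we obtain only the conditional statement of Corollary~\ref{cor:bergman}. Nor do we treat the variant of the problem with entire data.

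\section{Apolarity and polyharmonic polynomials}
This section collects the facts on polyharmonic forms that we need and applies them to powers of a form.

\subsection{Apolarity}
We write $\calR=\R[x_1,\dots,x_n]$ and $q=x_1^2+\cdots+x_n^2$. The space of forms of degree $d$ is $\calR_d$, and the space of polynomials of degree at most $d$ is $\calR_{\leq d}$; both are zero for $d<0$. The \emph{leading form} of a non-zero polynomial is its homogeneous part of highest degree. We set
\[
\calH^m_d=\{h\in\calR_d\mid \Delta^mh=0\},\qquad \calH^m_{\leq d}=\bigoplus_{e\leq d}\calH^m_e,\qquad \calH_d=\calH^1_d.
\]
The apolar pairing $(f,g)\mapsto f(\partial)g$ is an inner product on $\calR_d$, for which $\Delta^m$ is the adjoint of multiplication by $q^m$. Since this multiplication is injective, $\Delta^m\colon\calR_d\to\calR_{d-2m}$ is surjective. Hence
\begin{equation}\label{eq:dimension}
\dim\calH^m_{\leq d}=\dim\calR_{\leq d}-\dim\calR_{\leq d-2m}.
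\end{equation}
For the same reason $\calR_d=\calH_d\oplus q\calR_{d-2}$, and therefore $\calR_d=\bigoplus_{j\geq0}q^j\calH_{d-2j}$. For $h\in\calH_e$ and $j\geq1$ we have
\[
\Delta(q^jh)=2j(2j+2e+n-2)\,q^{j-1}h,
\]
and the coefficient is non-zero. It follows that
\begin{equation}\label{eq:almansi}
\calH^m_d=\bigoplus_{j=0}^{m-1}q^j\calH_{d-2j}.
\end{equation}
Finally, harmonic forms of different degrees are orthogonal in $L^2(S^{n-1})$ (see \cite[Chapter~5]{ABR01}).

\subsection{Divisors of polyharmonic forms}
The next lemma is the theorem of Brelot and Choquet \cite{BC55} in the polyharmonic version of Render \cite{Ren08}. We include its short proof.

\begin{lem}\label{lem:BC}
Let $P$ and $g$ be non-zero forms, with $P\geq0$ on $\R^n$ and $\deg P\geq2m$. Then $\Delta^m(Pg)\neq0$.
\end{lem}
\begin{proof}
Suppose that $Pg\in\calH^m_d$. By \eqref{eq:almansi}, the restriction of $Pg$ to the unit sphere is a sum of harmonic forms of degrees at least $d-2m+2$. The restriction of $g$ is a sum of harmonic forms of degrees at most $\deg g\leq d-2m$. Thus $\int_{S^{n-1}}Pg^2=0$, which is impossible because $Pg^2$ is a non-zero non-negative form.
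\end{proof}

\begin{defn}
Let $m\geq2$. A polynomial $\psi$ is \emph{$m$-admissible} if one of the following holds:
\begin{enumerate}
\item $\deg\psi\geq3$;
\item $\deg\psi=2$ and $m$ is even;
\item $\deg\psi=2$ and the leading form of $\psi$ is semidefinite.
\end{enumerate}
\end{defn}

Note that there is no condition on the sign of $\psi$ in the first two cases.

\begin{prop}\label{prop:degree}
Let $m\geq2$, let $\psi$ be $m$-admissible, and let $u\neq0$ be a polynomial divisible by $\psi^m$. Then $\Delta^mu\neq0$ and
\[
\deg u=\deg\Delta^mu+2m.
\]
\end{prop}
\begin{proof}
Let $k=\deg\psi$, and let $\psi_k$ and $u_d$ be the leading forms of $\psi$ and $u$. It is enough to show that $\Delta^mu_d\neq0$. Since $\psi_k^m$ divides $u_d$, by Lemma~\ref{lem:BC} we only need a non-negative factor $P$ of $\psi_k^m$ of degree at least $2m$.

If $m$ is even or $\psi_k$ is semidefinite, we take $P=\pm\psi_k^m$, of degree $km\geq2m$. In the remaining case $m$ is odd, so $m\geq3$, and $k\geq3$. We then take $P=\psi_k^{m-1}$, which is a square of degree
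\[
k(m-1)\geq3m-3\geq2m.\qedhere
\]
\end{proof}

\section{Interpolation on multiple hypersurfaces}
Here we determine how many polynomials can be interpolated by polyharmonic ones on the non-reduced hypersurface $\psi^m=0$, and we prove Theorem~\ref{teo:fischer}. For fixed $m$, let
\[
S_\psi=\{f\in\calR\mid f\equiv h \bmod \psi^m\text{ for some $h\in\calR$ with $\Delta^mh=0$}\}.
\]
A polynomial $f$ lies in $S_\psi$ if and only if $\Delta^mf$ lies in the image of $F_\psi$. As $\Delta^m$ is surjective, the cokernel of $F_\psi$ is isomorphic to $\calR/S_\psi$.

\begin{prop}\label{prop:postulation}
Let $m\geq2$ and let $\psi$ be $m$-admissible of degree $k$. Then, for every $d$,
\[
S_\psi\cap\calR_{\leq d}=\calH^m_{\leq d}\oplus\psi^m\calR_{\leq d-km}.
\]
This space has codimension $\dim\calR_{\leq d-2m}-\dim\calR_{\leq d-km}$ in $\calR_{\leq d}$. In particular, $S_\psi=\calR$ if $k=2$.
\end{prop}
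\begin{proof}
The sum is direct by Proposition~\ref{prop:degree}, and it is contained in the left-hand side. Conversely, let $f=h+u$ have degree at most $d$, where $\Delta^mh=0$ and $\psi^m\mid u$. If $u\neq0$, then Proposition~\ref{prop:degree} gives $\deg u=\deg\Delta^mf+2m\leq d$. So $u$ and $h$ both lie in $\calR_{\leq d}$. The codimension follows from \eqref{eq:dimension}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:fischer}]
If $\deg\psi\geq3$, then $F_\psi$ is injective by Proposition~\ref{prop:degree}. Since $n\geq2$, the codimension in Proposition~\ref{prop:postulation} tends to infinity with $d$, so the cokernel has infinite dimension.

Now let $m$ be even. For $\deg\psi=2$ surjectivity is part of Proposition~\ref{prop:postulation}, and for $\deg\psi=0$ it is the surjectivity of $\Delta^m$. If $\deg\psi=1$, we may assume that $\psi=x_1$, after a rigid motion and multiplication by a constant. Writing $y=(x_2,\dots,x_n)$, we have
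\[
\Delta^m(x_1^{a+2m}y^\beta)=\frac{(a+2m)!}{a!}\,x_1^ay^\beta+(\text{terms of lower degree in }y).
\]
By induction on $|\beta|$, every monomial lies in the image of $F_\psi$.
\end{proof}

\begin{rem}
The last assertion of Theorem~\ref{teo:fischer} fails for odd $m$. Indeed, for $\psi=x_1x_2$ the operator $F_\psi$ preserves the grading. The constant $F_\psi(1)$ is odd in $x_1$, hence zero, and so $1$ is not in the image.
\end{rem}

\section{The polyharmonic Dirichlet problem}
We first translate the boundary conditions into a divisibility condition, and then we prove Theorem~\ref{teo:main}.

\subsection{The equation of the boundary}
We denote by $Z(p)$ the real zero set of a polynomial $p$. A polynomial \emph{vanishes to order $m$} on a set if all its derivatives of order at most $m-1$ vanish there. We use two standard facts (see \cite{BCR98}). The common real zero set of polynomials with no common factor has dimension at most $n-2$. Removing such a set from a connected open subset of $\R^n$ leaves a connected dense subset.

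\begin{lem}\label{lem:boundary}
Suppose that some non-zero polynomial vanishes on $\partial\Omega$. Then there is a squarefree polynomial $\psi$ with the following properties:
\begin{enumerate}
\item for each irreducible factor $p$ of $\psi$, the set $\partial\Omega\cap Z(p)$ contains a connected smooth piece of hypersurface $\Gamma_p$ on which $\nabla p\neq0$;
\item a polynomial vanishing to order $m$ on $\Gamma_p$ is divisible by $p^m$; hence a polynomial vanishing to order $m$ on $\partial\Omega$ is divisible by $\psi^m$;
\item $\R^n\setminus Z(\psi)$ has a bounded connected component; hence $\psi$ is not a polynomial in a single linear form, and $\deg\psi\geq2$;
\item if $\deg\psi=2$, then $\psi$ is a multiple of $1-Q(x-a)$ with $Q$ positive definite, and the ellipsoid $E=\{Q(x-a)<1\}$ satisfies $\Omega\subseteq E\subseteq\overline\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P$ be a squarefree polynomial vanishing on $\partial\Omega$. The set $\Sigma=\{P=0,\ \nabla P=0\}$ has dimension at most $n-2$. Let $\Gamma\subseteq\partial\Omega$ be the boundary of $\overline\Omega$, and let $\psi$ be the product of those irreducible factors of $P$ which vanish somewhere on $\Gamma\setminus\Sigma$. Then $\Gamma\subseteq Z(\psi)\cup\Sigma$.

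(1) Let $p$ vanish at $x\in\Gamma\setminus\Sigma$. Choose a neighbourhood $B$ of $x$ in which $Z(P)$ coincides with $Z(p)$ and is a connected smooth hypersurface with $\nabla p\neq0$, dividing $B$ into two connected sides. Neither side meets $\partial\Omega$, so each is either contained in $\Omega$ or disjoint from $\overline\Omega$. Since $x\in\Gamma$, exactly one side is contained in $\Omega$. Thus $\Gamma_p=B\cap Z(p)$ lies in $\partial\Omega$.

(2) Write a non-zero polynomial as $p^av$ with $p\nmid v$. As $\Gamma_p$ has dimension $n-1$, there is a point of $\Gamma_p$ where $v\neq0$. At that point the order of vanishing of $p^av$ is exactly $a$.

(3) Let $C$ be a connected component of $\R^n\setminus Z(\psi)$. The set $C\setminus\Sigma$ is connected and does not meet $\Gamma$, so it is contained in $\overline\Omega$ or disjoint from it. By density,
\begin{equation}\label{eq:dichotomy}
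C\subseteq\overline\Omega\qquad\text{or}\qquad C\cap\Omega=\emptyset.
\end{equation}
Some component meets $\Omega$, and that component is bounded.

(4) On a bounded component, $|\psi|$ attains a positive maximum at some point $a$. If $\deg\psi=2$, it follows that $\psi=\psi(a)(1-Q(x-a))$ with $Q$ positive semidefinite. As the component contains no line, $Q$ is definite. The components of $\R^n\setminus Z(\psi)$ are then $E$ and the exterior of $E$, and \eqref{eq:dichotomy} gives the two inclusions.
\end{proof}

We call $\psi$ the \emph{boundary polynomial} of $\Omega$. By (3) and (4), it is $m$-admissible for every $m\geq2$.

\subsection{The solution of the problem}
\begin{proof}[Proof of Theorem~\ref{teo:main}]
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:postulation} applied to $1-Q(x-a)$. For (2)$\Rightarrow$(3), take $f=q^m$.

Assume (3), let $h$ be a solution, and set $u=f-h$. Then $u$ vanishes to order $m$ on $\partial\Omega$, and $u\neq0$ because $\Delta^mu=\Delta^mf\neq0$. By Lemma~\ref{lem:boundary} we have $u=\psi^mg$, where $\psi$ is the boundary polynomial. Proposition~\ref{prop:degree} gives
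\[
m\deg\psi+\deg g=\deg\Delta^mf+2m<3m.
\]
Hence $\deg\psi=2$ and $\deg g<m$. In particular $\Omega\subseteq E\subseteq\overline\Omega$ for the ellipsoid $E$ bounded by $Z(\psi)$.

Suppose that there is a point $x\in E\setminus\Omega$. Then $x\in\partial\Omega$ and $\psi(x)\neq0$, so $g$ vanishes to order $m$ at $x$. This is impossible for a non-zero polynomial of degree less than $m$. Therefore $\Omega=E$.
\end{proof}

\begin{exam}\label{exam:sharp}
The cubic $\psi=1-q+x_1^3/4$ is positive at the origin and negative on the sphere of radius $2$. So the component $\Omega$ of $\{\psi>0\}$ containing the origin is bounded. The cubic is irreducible, since it has the form $r-x_2^2$ with $r$ independent of $x_2$ and of odd degree. Hence $\Omega$ is not an ellipsoid. For $f=\psi^m$, problem \eqref{eq:dirichlet} has the solution $h=0$, and $\Delta^mf$ is non-zero of degree $m$ by Proposition~\ref{prop:degree}. Thus the inequality in Theorem~\ref{teo:main}(3) cannot be relaxed.
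\end{exam}

For the Laplace operator we get the following consequence. The \emph{harmonic Bergman projection} is the orthogonal projection of $L^2(\Omega)$ onto its subspace of harmonic functions.

\begin{cor}\label{cor:bergman}
Let $\Omega$ have a $C^1$ boundary, and suppose that \eqref{eq:dirichlet} with $m=1$ has a polynomial solution for every polynomial $f$. If the harmonic Bergman projection of $q$ is a polynomial, then $\Omega$ is an ellipsoid.
\end{cor}
\begin{proof}
Let $b$ be the projection of $q$. By hypothesis there is a polynomial $u$, vanishing on $\partial\Omega$, with $\Delta u=q-b$. For each harmonic polynomial $h$, Green's formula gives
\[
\int_{\partial\Omega}h\,\partial_\nu u=\int_\Omega h\,(q-b)=0.
\]
Every polynomial agrees on $\partial\Omega$ with such an $h$, so $\partial_\nu u=0$ by the Weierstrass approximation theorem. Thus $u$ vanishes to order $2$ on $\partial\Omega$, and $\Delta^2u=2n$. Condition (3) of Theorem~\ref{teo:main} holds with $m=2$, $f=u$ and solution $0$.
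\end{proof}

For systems we need a variant in which only the gradient is prescribed.

\begin{prop}\label{prop:gradient}
Let $\varphi$ be a polynomial such that $\Delta^2\varphi$ is a non-zero constant and $\nabla\varphi=0$ on $\partial\Omega$. Then $\Omega$ is an ellipsoid, possibly with its centre removed.
\end{prop}
\begin{proof}
Some first derivative of $\varphi$ is non-zero, so $\Omega$ has a boundary polynomial $\psi$. For each irreducible factor $p$ of $\psi$, the polynomial $\varphi$ takes a constant value $c_p$ on $\Gamma_p$, and $p^2$ divides $\varphi-c_p$ by Lemma~\ref{lem:boundary}(2).

By Lemma~\ref{lem:boundary}(3), either some factor has degree at least $2$, or two linear factors $p,p'$ have a common real zero. In the latter case $c_p=c_{p'}$. In both cases there are a constant $c$ and a polynomial $\chi$ of degree at least $2$ such that $\chi^2$ divides $\varphi-c$. Proposition~\ref{prop:degree} with $m=2$ gives $\deg\varphi=4$. So $\deg\chi=2$ and $\varphi=c+c'\chi^2$ with $c'\neq0$, and hence
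\[
\partial\Omega\subseteq Z(\chi)\cup\{\nabla\chi=0\}.
\]
The set $\{\nabla\chi=0\}$ is empty or a proper affine subspace. If it were a hyperplane $Z(\ell)$, then $\chi$ would be a polynomial in $\ell$. So would $\psi$, which would divide $\ell\chi$, contrary to Lemma~\ref{lem:boundary}(3). The set therefore has dimension at most $n-2$, and $\chi$ vanishes on each $\Gamma_p$. Thus $\psi$ divides $\chi$, and the two are proportional.

By Lemma~\ref{lem:boundary}(4), we have $\Omega\subseteq E\subseteq\overline\Omega$ for the ellipsoid $E$ bounded by $Z(\chi)$. The only point of $E$ that can lie on $\partial\Omega$ is the zero of $\nabla\chi$, which is the centre.
\end{proof}

\section{The Lam\'e system}
In this section we prove Theorem~\ref{teo:lame}. Put $t=1+\alpha$ and write
\[
L_\alpha=A+tB,\qquad A=\Delta-\nabla\dv,\qquad B=\nabla\dv.
\]
If a polynomial $g$ vanishes on $\partial\Omega$, then $\int_\Omega\partial_ig=0$, as one sees by integrating along lines parallel to the $i$-th axis. So we may integrate by parts with no regularity of the boundary. For polynomial fields $v,v'$ with $v=0$ on $\partial\Omega$, this gives
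\begin{equation}\label{eq:energy}
\begin{aligned}
\int_\Omega Av'\cdot v&=-\sum_{i<j}\int_\Omega(\partial_iv'_j-\partial_jv'_i)(\partial_iv_j-\partial_jv_i),\\
\int_\Omega Bv'\cdot v&=-\int_\Omega\dv v'\,\dv v.
\end{aligned}
\end{equation}
We say that $v$ is \emph{closed} if $\partial_iv_j=\partial_jv_i$ for all $i,j$. A closed polynomial field is the gradient of a polynomial. A closed divergence-free field is harmonic, so it is zero if it vanishes on $\partial\Omega$. By \eqref{eq:energy}, for $\alpha>-1$ the operator $L_\alpha$ is therefore injective on polynomial fields vanishing on $\partial\Omega$.

\begin{lem}\label{lem:lame_ellipsoid}
Let $E$ be an ellipsoid and $\alpha>-1$. If $\Omega=E$, then \eqref{eq:lame} has a polynomial solution for every polynomial field $F$. If $\Omega\subsetneq E\subseteq\overline\Omega$ and $F$ is a non-zero constant field, then \eqref{eq:lame} has no polynomial solution.
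\end{lem}
\begin{proof}
Let $\psi$ be the quadratic equation of $\partial E$. For each $d$, the map $g\mapsto L_\alpha(\psi g)$ is an injective endomorphism of $(\calR_{\leq d})^n$, hence bijective. This proves the first claim.

The case $d=0$ shows that, for constant $F\neq0$, the unique polynomial solution on $E$ is $\psi e$ for a vector $e\neq0$. If $\Omega\subsetneq E\subseteq\overline\Omega$, then $\partial\Omega$ contains $\partial E$ and also a point of $E$. A solution on $\Omega$ would have to equal $\psi e$, which does not vanish at that point.
\end{proof}

The relation between the value $\alpha=-1$ and the clamped plate is classical in the theory of the Cosserat spectrum (see \cite{Mik73}). The next proposition shows that it is compatible with polynomial solutions.

\begin{prop}\label{prop:residue}
Let $F$ be a polynomial field with $\dv F\neq0$. Suppose that \eqref{eq:lame} has a polynomial solution for uncountably many $\alpha>-1$. Then there is a polynomial $\varphi$ such that $\Delta^2\varphi=\dv F$ and $\nabla\varphi=0$ on $\partial\Omega$.
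\end{prop}
\begin{proof}
Let $I_d$ be the finite-dimensional space of polynomial fields of degree at most $d$ vanishing on $\partial\Omega$. For some $d$, the linear system
\[
(A+tB)u=F,\qquad u\in I_d,
\]
is solvable for infinitely many $t>0$. Its coefficient matrix has rank $\dim I_d$ for every $t>0$. The minors of order $\dim I_d+1$ of the augmented matrix are polynomials in $t$ with infinitely many zeros, so they vanish identically. Hence the system has a solution $u(t)$ whose coordinates are rational functions of $t$. Consider its Laurent expansion at $t=0$:
\[
u(t)=t^{-j}v+t^{-j+1}v'+\cdots,\qquad v,v'\in I_d,\quad v\neq0.
\]
Since $\dv A=0$, taking the divergence of the system gives
\begin{equation}\label{eq:divergence}
t\,\Delta\dv u(t)=\dv F\neq0,
\end{equation}
so $j\geq1$. The coefficient of $t^{-j}$ in the system then gives $Av=0$, and $v$ is closed by \eqref{eq:energy}.

Suppose that $j\geq2$. The coefficient of $t^{-j+1}$ gives $Av'+Bv=0$. We pair this equation with $v$ and use \eqref{eq:energy}. As $v$ is closed, the first term contributes nothing, so $\dv v=0$. Then $v=0$, a contradiction.

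Thus $j=1$, and \eqref{eq:divergence} gives $\Delta\dv v=\dv F$. Any polynomial $\varphi$ with $\nabla\varphi=v$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:lame}]
Lemma~\ref{lem:lame_ellipsoid} covers both an ellipsoid and an ellipsoid with its centre removed. For any other $\Omega$, take $F(x)=x$, so that $\dv F=n$. If there were polynomial solutions for uncountably many $\alpha$, then Proposition~\ref{prop:residue} would give a polynomial $\varphi$ contradicting Proposition~\ref{prop:gradient}.
\end{proof}

\section{Planar systems}
Let now $n=2$ and $\alpha>0$. We set $z=x_1+ix_2$ and $w=x_1-ix_2$, and we represent a field $u$ by the complex polynomials $U=u_1+iu_2$ and $V=u_1-iu_2$ in $z,w$. With $\kappa=1+2/\alpha>1$, the system $L_\alpha u=0$ becomes
\[
\partial_w(\kappa U_z+V_w)=0,\qquad \partial_z(\kappa V_w+U_z)=0.
\]
For a homogeneous solution of degree $d\geq2$, the two expressions in brackets are multiples of $z^{d-1}$ and $w^{d-1}$, respectively. Solving for $U_z$ and $V_w$ and integrating, we find
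\begin{equation}\label{eq:kolosov}
U=\kappa az^d-d\,bzw^{d-1}+cw^d,\qquad V=\kappa bw^d-d\,awz^{d-1}+ez^d
\end{equation}
for some $a,b,c,e\in\C$. This is the homogeneous case of the Kolosov--Muskhelishvili formulas \cite{Mus53}.

\begin{lem}\label{lem:planar}
Let $\psi_k$ be a real binary form of degree $k\geq2$. For all sufficiently large $d$, no non-zero homogeneous solution of $L_\alpha u=0$ of degree $d$ is divisible by $\psi_k$.
\end{lem}
\begin{proof}
Suppose that $\psi_k$ divides both polynomials in \eqref{eq:kolosov}. If $z$ or $w$ divides $\psi_k$, then both do, because $\psi_k$ is real. This forces $a=b=c=e=0$.

Otherwise $\psi_k(s,1)$ has $k$ non-zero roots, counted with multiplicity. With at least the same multiplicities, these are zeros of
\[
\kappa as^d-d\,bs+c\qquad\text{and}\qquad \kappa bs^{-d}-d\,as^{-1}+e.
\]
So it suffices to show that $a=b=0$. At a multiple root $s$, differentiation gives $b=\kappa as^{d-1}$ and $a=\kappa bs^{1-d}$. Since $\kappa^2\neq1$, we get $a=b=0$.

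If there is no multiple root, take two distinct roots $s,s'$. Then
\[
\kappa a\,(s^d-s'^{\,d})=d\,b\,(s-s'),\qquad \kappa b\,(s^{-d}-s'^{\,-d})=d\,a\,(s^{-1}-s'^{\,-1}).
\]
With $\rho=s/s'\neq1$, a solution $(a,b)\neq(0,0)$ exists only if
\[
\kappa^2(\rho^d+\rho^{-d}-2)=d^2\,\frac{(\rho-1)^2}{\rho}.
\]
The left-hand side is bounded if $|\rho|=1$, and its modulus grows exponentially otherwise. The right-hand side is a fixed non-zero multiple of $d^2$. So the equality holds for only finitely many $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:plane}]
The implication (1)$\Rightarrow$(2) is Lemma~\ref{lem:lame_ellipsoid}. Assume (2). Then $\Omega$ has a boundary polynomial $\psi$, of degree $k\geq2$, and every polynomial field has the form $L_\alpha(\psi g)$. Lemma~\ref{lem:planar}, applied to leading forms, shows that
\[
\deg L_\alpha(\psi g)=\deg g+k-2
\]
whenever $\deg g$ is large. For large $d$, the image of $(\calR_{\leq d+2-k})^2$ under $g\mapsto L_\alpha(\psi g)$ must therefore contain $(\calR_{\leq d})^2$. Comparing dimensions gives $k=2$. By Lemma~\ref{lem:boundary}(4) and Lemma~\ref{lem:lame_ellipsoid}, $\Omega$ is an ellipse.

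For the Stokes problem, put $\nabla^\perp=(-\partial_2,\partial_1)$. The divergence-free polynomial fields are exactly those of the form $\nabla^\perp h$ with $h\in\calR$, and $\Delta\nabla^\perp h$ is a gradient if and only if $\Delta^2h=0$. So (3) says that for every polynomial $G$ there is a polynomial $h$ such that
\[
\Delta^2h=0,\qquad \nabla h=\nabla G\ \text{ on }\partial\Omega.
\]
Hence (1)$\Rightarrow$(3) follows from Theorem~\ref{teo:main}.

Assume (3) and take $G=q^2$. By Proposition~\ref{prop:gradient} applied to $G-h$, the set $\Omega$ is an ellipse $E$, possibly with its centre removed. Suppose that the centre is removed, and place it at the origin. Let $\psi$ be the quadratic equation of $\partial E$, and take $G=x_1\psi^2$. The corresponding $h$ has zero gradient on $\partial E$, so $\psi^2$ divides $h-c$ for some constant $c$. By Proposition~\ref{prop:degree}, we have $h=c$. This contradicts $\nabla h(0)=\nabla G(0)\neq0$. Therefore $\Omega=E$.
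\end{proof}

\end{document}
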